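# Hess's homotopic Schneider theorem by transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the homotopic Schneider theorem in K. Hess's *Homotopic Hopf–Galois extensions: foundations and examples*. The maps that must be shown to be weak equivalences are adjoint transposes of evident weak equivalences, so the definition of a Quillen equivalence does the work. The original proof tacitly identifies homotopy coinvariants with strict coinvariants. We show that this cannot simply be omitted, and that in the standard settings both it and the two most restrictive hypotheses are unnecessary. We also give a short, self-contained proof of the paper's model structure theorem for chain comodules.

## 1. Previous work and what is new

The concluding theorem of [H] is Theorem 4.24, a homotopic version of Schneider's structure theorem. We take it as the main theorem. The other principal result is Theorem 2.10, which constructs a model structure with a Postnikov presentation on chain comodules. Numbering follows the arXiv version.

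**The structure theorem.** Hess's proof adapts Schauenburg's argument for rings [S]. It is the only proof I know in this generality. Karpova [K] works over a field and builds the Quillen equivalence induced by the Galois map into the definition. Berglund and Hess [BH1, BH2] obtain related criteria in terms of descent and "copure" weak equivalences, under flatness hypotheses.

Section 3 improves on the original argument in three ways.

1. The Galois condition follows from one transposition. The original passes through the unit at $A$, the fibrancy of $A\otimes_BA$, and a total derived functor.
2. In the standard settings, a second transposition gives the condition on the actual homotopy coinvariants. This removes Hess's hypotheses on equalizers and on fibrancy of induced modules (Case II below).
3. The tacit assumption in the original proof is isolated and shown to be necessary.

Several ingredients are borrowed. Identifying the Galois map with a counit is classical for corings [B]. The factorization of left adjoints and the notion of a pure map appear in [BH1, BH2]. Step 3(I) below is Hess's own argument.

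**The model structure theorem.** The proof in [H] uses a transfer theorem, a factorization lemma, a Mittag-Leffler theorem, and two lemmas on $n$-equivalences. It also uses a Postnikov presentation of chain complexes, later proved in [BHKKRS]. Hess and Shipley [HS] axiomatized the induction, and Péroux [P] treated comodules that need not have finite type. The general existence theorem of [HKRS] provides neither finite-type factorizations nor a Postnikov presentation.

Section 4 keeps Hess's idea of killing the homology of a cokernel. It replaces all the auxiliary results by one dimension count and the retract argument.

No lemma or theorem of [H] is used in either proof.

## 2. Statement of the structure theorem

### The setting

We keep the conventions of [H]. Let $\mathcal V$ be a cofibrantly generated closed symmetric monoidal model category that satisfies the monoid axiom and in which all objects are small. By [SS, Theorem 4.1], module categories and the category $\mathrm{Alg}$ of monoids have model structures whose fibrations and weak equivalences are created in $\mathcal V$. Modules are right modules unless stated otherwise. Formulas with elements abbreviate composites of structure maps.

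Let $H$ be a bimonoid. Let $\mathrm{Alg}_H$ be the category of monoids in the monoidal category $\mathrm{Comod}_H$ of right $H$-comodules. Write $P^{\mathrm{co}H}$ for the equalizer of the coaction $P\to P\otimes H$ and the map $p\mapsto p\otimes1$. The category $\mathrm{Alg}_H$ is given a model structure for which $(-)^{\mathrm{co}H}:\mathrm{Alg}_H\to\mathrm{Alg}$ is right Quillen.

Fix $\varphi:B\to A$ in $\mathrm{Alg}_H$, where $B$ has the trivial coaction and $A$ has coaction $\rho$. The *Galois map* is the map of $A$-corings
$$\beta:A\otimes_BA\to A\otimes H,\qquad a\otimes a'\mapsto(a\otimes1)\rho(a').$$

Let $\mathcal D$ be the category of descent data, that is, comodules over the coring $A\otimes_BA$. Let $\mathcal H$ be the category of Hopf modules, that is, comodules over the coring $A\otimes H$. Equivalently, $\mathcal H$ consists of the $A$-modules in $\mathrm{Comod}_H$. As in [H], both categories are assumed to have the model structures *left-induced* from $\mathrm{Mod}_A$: their cofibrations and weak equivalences are created there.

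We have the usual left adjoints
$$\mathrm{Mod}_B\xrightarrow{\ \mathrm{Can}\ }\mathcal D\xrightarrow{\ \beta_*\ }\mathcal H.$$
Here $\mathrm{Can}(M)$ is $M\otimes_BA$ with its canonical descent datum, and $\beta_*$ changes the coaction along $\beta$. Since $\beta(1\otimes a)=\rho(a)$, their composite is
$$L=\beta_*\circ\mathrm{Can},\qquad LM=(M\otimes_BA,\ M\otimes_B\rho).\tag{F}$$
This is the functor $\mathrm{Ind}_\rho\circ(-\otimes_BA^{\mathrm{co}H})$ of [H]. All three functors are left Quillen, because on underlying modules each is extension of scalars or the identity.

The right adjoint of $L$ is $R=(-)^{\mathrm{co}H}$. The transpose of $f:M\to RP$ is
$$f^\flat:LM\to P,\qquad m\otimes a\mapsto f(m)a.$$
By definition, $L$ is a Quillen equivalence exactly when the following holds.

> **(Q)** For $M$ cofibrant and $P$ fibrant, $f:M\to RP$ is a weak equivalence if and only if $f^\flat$ is.

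We also use the two-out-of-three property of Quillen equivalences among composable left Quillen functors [Ho, Corollary 1.3.15].

### Definitions

Call a monoid map $i:B\to C$ *pure* if $M\to M\otimes_BC$ is a weak equivalence for every cofibrant $B$-module $M$. This is equivalent to $-\otimes_BC$ being a Quillen equivalence. Indeed, any map $M\to i^*N$ is the composite of $M\to M\otimes_BC$ with its transpose, which gives one direction. For the other, take the transpose to be a fibrant replacement of $M\otimes_BC$. In particular, pure maps satisfy two-out-of-three.

Hess's definitions can now be stated as follows.

- The map $\varphi$ is a *homotopic Hopf–Galois extension* if $\beta$ is a weak equivalence and, for some fibrant replacement $j:A\to A'$ in $\mathrm{Alg}_H$, the induced map $i_j:B\to(A')^{\mathrm{co}H}$ is pure. The target of $i_j$ is denoted $A^{\mathrm{hco}H}$.
- The monoid $A$ is *homotopically faithfully flat* over $B$ if $\mathrm{Can}$ is a Quillen equivalence.

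Call a left or right $B$-module *flat* if tensoring with it over $B$ preserves weak equivalences.

### The hypotheses

The stated hypotheses of [H, Theorem 4.24] are these.

**(a)** $A$ is fibrant in $\mathcal V$ and cofibrant in $\mathrm{Mod}_B$.

**(b)** For every cofibrant $B$-module $M$, the Hopf module $LM$ is fibrant, and $M\otimes_B-$ commutes with equalizers of left $B$-modules up to weak equivalence.

**(c)** If $\varphi$ is a homotopic Hopf–Galois extension, then $\beta_*$ is a Quillen equivalence.

Hypothesis (c) is Conjecture 4.20 of [H], which Hess's theorem explicitly assumes. We assume it only for the given $\varphi$.

Hess's proof also identifies $A^{\mathrm{hco}H}$ with $A^{\mathrm{co}H}$. It restricts $A^{\mathrm{co}H}$-modules along $B\to A^{\mathrm{hco}H}$, and it checks purity only for $B\to A^{\mathrm{co}H}$. We record a weak form of this identification.

**(d)** For some fibrant replacement $j:A\to A'$ in $\mathrm{Alg}_H$, the map $j^{\mathrm{co}H}$ is pure.

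For example, (d) holds if $A$ is fibrant in $\mathrm{Alg}_H$.

**Theorem A.** *Assume (a), (c), and one of the following.*

- **Case I (Hess's theorem).** *Conditions (b) and (d) hold.*
- **Case II.** *The model structure on $\mathrm{Alg}_H$ is left-induced from $\mathrm{Alg}$, and cofibrant left and right $B$-modules are flat.*

*Then the following are equivalent.*

1. *$\varphi$ is a homotopic Hopf–Galois extension and $A$ is homotopically faithfully flat over $B$.*
2. *$L:\mathrm{Mod}_B\to\mathcal H$ is a Quillen equivalence.*

Making (d) explicit loses nothing. Section 3.2 shows that under (a)–(c) it is necessary for (1), and that without it the statement is false.

All the model structures on $\mathrm{Alg}_H$ constructed in [H], including the slice structures, have cofibrations and weak equivalences created in $\mathrm{Alg}$. Cofibrant modules are flat in simplicial sets, chain complexes and symmetric spectra [SS, BH1]. In these settings Case II applies, and neither (b) nor (d) is needed.

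## 3. Proof of Theorem A

**Step 1: reduction.** If $\varphi$ is a homotopic Hopf–Galois extension, then $\beta_*$ is a Quillen equivalence by (c). By (F) and two-out-of-three, $L$ is then a Quillen equivalence if and only if $\mathrm{Can}$ is. It therefore suffices to show that (Q) makes $\varphi$ a homotopic Hopf–Galois extension.

**Step 2: the Galois map.** The cofree functor $-\otimes H:\mathrm{Mod}_A\to\mathcal H$ is right adjoint to the forgetful functor, and hence is right Quillen. So by (a), $A\otimes H$ is fibrant in $\mathcal H$ and $A$ is cofibrant in $\mathrm{Mod}_B$. The isomorphism
$$A\to R(A\otimes H),\qquad a\mapsto a\otimes1,$$
has transpose $\beta$. By (Q), $\beta$ is a weak equivalence.

**Step 3(I): coinvariants in Case I.** Let $M$ be cofibrant. The composite
$$M\to M\otimes_BA^{\mathrm{co}H}\to(M\otimes_BA)^{\mathrm{co}H}$$
has as its transpose the identity of the fibrant object $LM$. By (Q), it is a weak equivalence. The second arrow is a weak equivalence by (b), applied to the equalizer defining $A^{\mathrm{co}H}$. Hence $B\to A^{\mathrm{co}H}$ is pure, and by (d) so is $i_j$. This completes the proof of Hess's theorem.

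**Step 3(II): coinvariants in Case II.** Let $j:A\to A'$ be any fibrant replacement in $\mathrm{Alg}_H$, and regard $A'$ as a Hopf module through $j$. It is fibrant in $\mathcal H$ by the lemma in Section 3.1. The map
$$i_j:B\to RA'\quad\text{has transpose}\quad j:LB=A\to A'.$$
If $B$ is cofibrant as a module over itself, (Q) shows at once that $i_j$ is a weak equivalence.

In general, choose cofibrant replacements $q:\tilde B\to B$ of right $B$-modules and $\tilde A\to A$ of left $B$-modules. The maps
$$\tilde B\otimes_BA\longleftarrow\tilde B\otimes_B\tilde A\longrightarrow\tilde A\longrightarrow A$$
are weak equivalences, the first two by flatness. Hence $Lq:\tilde B\otimes_BA\to A$ is one. Since $(i_jq)^\flat=j\circ Lq$, condition (Q) shows that $i_jq$ is a weak equivalence, and therefore so is $i_j$.

Finally, $M\otimes_Bi_j$ is a weak equivalence for every cofibrant $M$, by flatness. So $i_j$ is pure. ∎

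### 3.1. The lemma for Case II

**Lemma.** *Suppose $\mathrm{Alg}_H$ is left-induced from $\mathrm{Alg}$. If $A\to A'$ is a map in $\mathrm{Alg}_H$ with fibrant target, then $A'$ is fibrant in $\mathcal H$.*

*Proof.* The forgetful functor $A/\mathrm{Alg}\to\mathrm{Mod}_A$ preserves fibrations and weak equivalences. Its left adjoint is therefore left Quillen. That adjoint is the tensor algebra on the free bimodule,
$$TP=\coprod_{n\ge0}(A\otimes P)^{\otimes_An}.$$
The same formula in $\mathrm{Comod}_H$ gives a left adjoint to $A/\mathrm{Alg}_H\to\mathcal H$. It commutes with forgetting coactions, because tensor products and colimits of comodules are computed in $\mathcal V$.

Both $\mathcal H$ and $\mathrm{Alg}_H$ are left-induced. So $T$ takes an acyclic cofibration $P\to P'$ in $\mathcal H$ to an acyclic cofibration in $\mathrm{Alg}_H$. Given a map $P\to A'$, its transpose $TP\to A'$ thus extends over $TP'$. The extension is automatically a map under $A$. Transposing back extends the given map over $P'$. ∎

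### 3.2. Condition (d) is necessary

Assume (a)–(c) and statement (1). Step 1 gives (2), and Step 3(I) then shows, without using (d), that $B\to A^{\mathrm{co}H}$ is pure. By (1), some $i_j$ is pure. Two-out-of-three makes $j^{\mathrm{co}H}$ pure, which is (d).

On the other hand, (d) does not follow from (a)–(c) and (2). Let $\mathcal V$ be the category of vector spaces over a field $k$, with isomorphisms as weak equivalences and all maps as fibrations and cofibrations. The cofibrations are generated by $0\to k$ and $k\to0$, and the standing conventions hold. Take $H=A=B=k$. Then $\mathrm{Can}$, $\beta_*$ and $L$ are identity functors, so (a)–(c) and (2) hold.

Give $\mathrm{Alg}_H$ the model structure in which every map is an acyclic cofibration and the fibrations are the isomorphisms. The coinvariants functor is right Quillen because it preserves isomorphisms. The only fibrant object is the zero algebra, so $A^{\mathrm{hco}H}=0$. The map $k\to0$ is not pure, so both (1) and (d) fail.

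Thus the printed statement has to be read with the identification that its proof makes, or with a restriction such as Case II. I do not know whether (d) follows from (a)–(c) and (2) when $\mathrm{Alg}_H$ is left-induced but cofibrant modules are not flat.

## 4. The model structure on chain comodules

Let $k$ be a field. All complexes in this section are nonnegatively graded and finite-dimensional in each degree. As in [H], model categories need only have finite limits and colimits.

Let $S^n$ be $k$ concentrated in degree $n$. For $n\ge1$, let $D^n$ be the acyclic complex with $k$ in degrees $n$ and $n-1$. Put $D^0=0$, and set
$$\mathsf X=\{p_n:D^n\to S^n,\ \ S^n\to0\mid n\ge0\},\qquad\mathsf Z=\{D^n\to0\mid n\ge1\}.$$

For a class of maps $\mathsf Y$, a *$\mathsf Y$-tower* is the composite of an ordinal-indexed inverse sequence of pullbacks of maps in $\mathsf Y$, with limits taken at limit ordinals. A pair $(\mathsf Y,\mathsf Y')$ is a *Postnikov presentation* of a model category if two conditions hold:

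- The fibrations are the retracts of $\mathsf Y$-towers, and the acyclic fibrations are the retracts of $\mathsf Y'$-towers.
- Every map factors as an acyclic cofibration followed by a $\mathsf Y$-tower, and as a cofibration followed by a $\mathsf Y'$-tower.

**Theorem B** ([H, Theorem 2.10]). *Let $C$ be a chain coalgebra with $C_0=k$ and $C_1=0$. Then $\mathrm{Comod}_C$ has a model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms. It has the Postnikov presentation $(\mathsf X\otimes C,\mathsf Z\otimes C)$.*

*Proof.* Since $-\otimes C$ is exact, finite limits and colimits of comodules are computed on underlying complexes. The same holds for the limit of a sequence that is eventually constant in each degree, because $(Y\otimes C)_d$ involves only $Y_0,\dots,Y_d$. For a chain map $u$ from a comodule $K$ to a complex $Y$, write $u^\sharp:K\to Y\otimes C$ for the adjoint comodule map.

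**Lifting.** A chain map into $D^n$, for $n\geq1$, is a linear form in degree $n-1$. So maps in $\mathsf Z$ have the right lifting property against injections. An injective quasi-isomorphism of complexes is isomorphic to an inclusion $Y\to Y\oplus(\text{a sum of disks})$. So maps in $\mathsf X$, being surjective in positive degrees, lift against injective quasi-isomorphisms.

Right lifting properties pass to pullbacks and towers. By adjunction, $(\mathsf Z\otimes C)$-towers therefore lift against injections of comodules, and $(\mathsf X\otimes C)$-towers lift against injective quasi-isomorphisms.

**First factorization.** Given $f:M\to N$, let $e:M\to P$ be the inclusion of the underlying complex into its cone. Factor $f$ as
$$M\xrightarrow{(f,e^\sharp)}E=N\oplus(P\otimes C)\longrightarrow N.$$
The first map is injective, since $e^\sharp$ followed by the counit is $e$. The complex $P$ is a sum of disks, finitely many of each dimension. Hence the second map is a quasi-isomorphism, and adding the disks one at a time exhibits it as a $(\mathsf Z\otimes C)$-tower. It is also an $(\mathsf X\otimes C)$-tower, because $D^n\to0$ factors as $D^n\to S^n\to0$.

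**Killing one class.** Let $K$ be a comodule whose lowest nonzero homology is in degree $n$. Choose a chain map $u:K\to S^n$ that is nonzero on $H_n$. Let $K'\to K$ be the pullback of $p_n\otimes C$ along $u^\sharp$. It is an isomorphism in degrees below $n-1$. There is an exact sequence
$$0\to K'\to K\oplus(D^n\otimes C)\to J\to0,$$
where $J\subseteq S^n\otimes C$ is the image of $(u^\sharp,-p_n\otimes C)$.

Since $C_0=k$ and $C_1=0$, the complex $J$ is zero below degree $n$, is $k$ in degree $n$, and is zero in degree $n+1$. The complex $D^n\otimes C$ is acyclic, and $H_nK\to H_nJ=k$ is the surjection $H_nu$. The long exact sequence gives
$$H_iK'=0\quad(i<n),\qquad\dim H_nK'=\dim H_nK-1.$$

**Second factorization.** Start with $K^0=E/M$ and repeat this step, stopping if the homology vanishes. The dimension count shows that each $n$ is used only finitely often. The resulting tower is therefore eventually constant in each degree, and its limit $K^\infty$ is acyclic.

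Pull the tower back along $E\to K^0$. This gives an $(\mathsf X\otimes C)$-tower $E^\infty=E\times_{K^0}K^\infty\to E$ and an exact sequence
$$0\to M\to E^\infty\to K^\infty\to0.$$
So $f$ is the injective quasi-isomorphism $M\to E^\infty$ followed by the $(\mathsf X\otimes C)$-tower $E^\infty\to E\to N$.

**The axioms.** Define fibrations by the right lifting property against injective quasi-isomorphisms. The two-out-of-three and retract axioms are clear, and both factorizations have been constructed.

Recall the retract argument: if $f=qi$ and $f$ has the right lifting property against $i$, then $f$ is a retract of $q$. Applied to the second factorization, it shows that every fibration is a retract of an $(\mathsf X\otimes C)$-tower.

If $f$ is an acyclic fibration, the injection in its first factorization is a quasi-isomorphism by two-out-of-three. So $f$ is a retract of a $(\mathsf Z\otimes C)$-tower, and hence lifts against all injections. This is the remaining model category axiom.

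Conversely, retracts of the two kinds of towers are fibrations and acyclic fibrations, respectively, by their lifting properties. ∎

The argument under "The axioms" uses only the two factorizations and the lifting properties. It therefore also proves the abstract transfer result [H, Corollary 5.15].
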